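\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[authoryear]{natbib}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Predictions and Random Order Multiply:\\ Optimal Error Dependence for Multiple-Choice and Packing Secretary Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In secretary problems with predictions, candidates arrive in random order and an estimate of every value is available beforehand. Known algorithms guarantee at best the better of what trusting the estimates gives and what ignoring them gives. We show that the two benefits can be multiplied. For hiring $k$ candidates, we give a $(1-O(\min\{\epsilon,1\}/\sqrt{k}))$-competitive algorithm, where $\epsilon$ is the largest multiplicative prediction error. The best previous ratio was $1-O(\min\{\epsilon,1/\sqrt{k}\})$. For every packing linear program with $d$ constraints, we give an algorithm whose expected regret is $O(d^{5/2})$ times the \emph{Euclidean} norm of the prediction errors, whereas trusting the predictions can lose the sum of the errors. This bound needs no assumption on the values, sizes, or budgets, and it has no dependence on the number of candidates. Neither algorithm is told the error. We prove that the first bound is optimal up to a constant factor, and that so is the second for every fixed $d$.
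\end{abstract}

\section{Introduction}\label{sec:intro}

An online algorithm can learn about the future in two ways. It can be given a forecast, or it can extrapolate from the past. In this work, we ask how much an algorithm gains from having both.

Secretary problems are a natural place for this question. In the \emph{multiple-choice secretary problem}, $n$ candidates are interviewed in uniformly random order, and at most $k$ of them can be hired, each immediately after the interview. Since the past is a random sample of the input, extrapolation works well: the optimal competitive ratio is $1-\Theta(1/\sqrt{k})$~\citep{Kle05}. Replacing the single capacity by several budgets gives online packing linear programs, which model revenue management and the allocation of advertisements.

\citet{FY} added a forecast to the secretary problem. Every candidate comes with a predicted value, which may be wrong or even manipulated. If the largest multiplicative error is $\epsilon$, hiring according to the predictions loses an $O(\epsilon)$ fraction of the optimum. Their algorithms follow the predictions until a large error appears and then switch to an algorithm that ignores them. The ideal guarantee for this approach is the \emph{minimum} of the two losses, and it was recently attained up to a constant factor by \citet{YCGT26}.

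The minimum gives no credit for having both kinds of information. If $\epsilon$ is one percent and $k$ is large, it says that the predictions are worthless. If $\epsilon$ is much smaller than $1/\sqrt{k}$, it says that the random order is worthless. However, the past is also a random sample of the \emph{prediction errors}. One may therefore hope to estimate their total effect, even when they are adversarial, and to pay only for the sampling noise of this estimate. We show that this is possible.

\subsection{Our contributions}

For the multiple-choice secretary problem with predictions, we show that the optimal competitive ratio is
\[
1-\Theta\!\left(\frac{\min\{\epsilon,1\}}{\sqrt{k}}\right).
\]
Thus the optimal loss is the \emph{product} of the two losses. One algorithm, which does not know $\epsilon$, attains it for all $\epsilon$ (Theorem~\ref{thm:multiple}), and knowing $\epsilon$ does not help (Theorem~\ref{thm:hard}). For example, at $\epsilon=1/\sqrt{k}$ the loss falls from order $1/\sqrt{k}$ to order $1/k$.

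Our main result concerns arbitrary packing linear programs. There are $d$ resources, and each candidate has $J$ options, which may be taken fractionally. Let $\xi_i$ be the largest additive error among the predicted values of candidate $i$. We give an algorithm that never exceeds a budget and satisfies
\[
\OPT-\E[\text{value obtained}]\;\le\; O\!\left(d^{5/2}\sqrt{\log (J+1)}\right)\cdot\sqrt{\textstyle\sum_i \xi_i^2}
\]
(Theorem~\ref{thm:packing}). The regret is therefore controlled by the squared error, the loss on which predictors are commonly trained, and no single prediction has to be accurate. Suppose that $d$ and $J$ are fixed, values and predictions lie in $[0,1]$, and $m$ predictions are arbitrarily wrong. Trusting the predictions can lose order $m$, and ignoring them can lose order $\sqrt{n}$. Our algorithm loses $O(\sqrt{m})$. The theorem does not require large budgets, bounded values, or nondegeneracy. For weighted $b$-matching, the decisions can be made integral. Under a bound on the value per unit of resource, the sizes may be mispredicted as well (Theorem~\ref{thm:sizes}).

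The obstacle in the packing problem is that the errors may be tiny compared with the values. Wasting even one unit of a resource can then cost far more than the claimed regret, so the algorithm cannot leave a safety margin in the budgets. We instead estimate the dual function of the remaining problem and average the best response of the current candidate over prices drawn from a Gibbs distribution. A uniform approximation of the dual function gives a multiplicative approximation of this distribution. We show that such an approximation keeps the loss small even when it is \emph{summed} over all candidates that could arrive next.

\subsection{Outline of this paper}

After the definitions in Section~\ref{sec:prelim}, we proceed as follows.
\begin{itemize}
\item In Section~\ref{sec:multiple}, we prove the ratio $1-O(\min\{\epsilon,1\}/\sqrt{k})$ for the multiple-choice problem.
\item In Section~\ref{sec:packing}, we prove the Euclidean regret bound for packing constraints.
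\item In Section~\ref{sec:sizes}, we extend this bound to errors in the sizes.
\item In Section~\ref{sec:hardness}, we prove the hardness results.
\end{itemize}

\subsection{Related work}

\citet{AGKK20} studied the secretary problem with a prediction of the maximum value, and \citet{FY} introduced the model with one prediction per candidate. For $k=1$, the best worst-case ratio compatible with optimality under exact predictions was narrowed down by \citet{CL24} and \citet{KDBHM26}. It was determined to be about $0.306$ by \citet{CT26}. \citet{BHM26} obtained the ratio $\max\{\frac{1}{2(\mathrm{e}+1)},\frac{1-\epsilon}{1+\epsilon}\}$ for matroids, fractional knapsack, and bipartite matching.

For general $k$, \citet{FY} obtained the loss $O(\min\{\epsilon,\ln k/\sqrt{k}\})$. They asked whether the logarithm can be removed and whether richer constraints can be handled. \citet{YCGT26} answered the first question with the loss $\min\{4\epsilon,32/\sqrt{k}\}$. \citet{BMM24} combined error-dependent guarantees with fairness. Our first algorithm borrows from them the use of the largest error seen so far.

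Without predictions, online packing under stochastic arrivals is well understood when budgets are large~\citep{AWY14,KRTV14,BLM23}. The closest precedent for our results is due to \citet{ALMV24}, who showed that an accurate prediction of the optimal dual prices reduces the $\sqrt{n}$ regret multiplicatively for i.i.d.\ requests. We compare the two results in Section~\ref{sec:comparison}.

Several of our tools are known. Charging each decision with the decrease of the hindsight optimum is the compensated coupling of \citet{VB21}. Correcting a predicted total by sampled errors is the difference estimator of survey sampling, which also underlies prediction-powered inference~\citep{ABFJZ23}. Lemma~\ref{lem:gibbs} is a variant of a standard inequality for Gibbs distributions, used for example by \citet{KV06}. Our hard instance follows the usual pattern of $\sqrt{k}$ lower bounds without predictions~\citep{Kle05,AG19}.

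\section{Preliminaries}\label{sec:prelim}

The candidates $N=\{1,\dots,n\}$ arrive in uniformly random order. Their actual and predicted values are fixed before the order is drawn. The algorithm knows all predictions from the start. When a candidate arrives, the algorithm learns its identity and actual values and makes an irrevocable decision. The \emph{regret} is the offline optimum $\OPT$ minus the value obtained. An algorithm is $\alpha$-competitive if its expected regret is at most $(1-\alpha)\OPT$. The letter $C$ denotes an absolute constant that may change from line to line. For a random variable $X$, we write $\|X\|=(\E X^2)^{1/2}$.

In the \emph{multiple-choice problem}, candidate $i$ has a value $v(i)>0$ and a prediction $\hat v(i)\ge0$, and at most $k$ candidates are hired. We put $v(S)=\sum_{i\in S}v(i)$. Following \citet{FY}, let
\[
\epsilon_i=\left|1-\frac{\hat v(i)}{v(i)}\right|,\qquad \epsilon=\max_{i\in N}\epsilon_i .
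\]

In the \emph{packing problem}, there are $d\ge1$ resources with a budget vector $b\in\bbR^d_{\ge0}$. Candidate $i$ has options $o\in\{0,1,\dots,J\}$, where $J\ge1$. Option $o$ has a value $v_{io}\ge0$, a prediction $\hat v_{io}\ge0$, and a size $a_{io}\in\bbR^d_{\ge0}$ that is known in advance. Option $0$ is rejection, and its value, prediction, and size are zero. A decision is a probability vector $x$ on the options. It earns $v_i(x)=\sum_o x_ov_{io}$ and consumes $a_i(x)=\sum_o x_oa_{io}$. The total consumption must be at most $b$, and $\OPT$ is the optimum of the resulting linear program. We define
\[
\xi_i=\max_o|v_{io}-\hat v_{io}|,\qquad \sigma=\Big(\sum_{i\in N}\xi_i^2\Big)^{1/2}.
\]

\subsection{Continuous-time model}

As usual, we give the candidates independent arrival times $t_i$ that are uniform on $[0,1]$. An algorithm can simulate this by sorting $n$ uniform numbers. Throughout, we write
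\[
q=1-t,\qquad R_t=\{i\in N\mid t_i\ge t\}.
\]
Each candidate in $R_t$ arrives at rate $1/q$. Hence, if the arrival of $e$ at time $t$ incurs a cost $c_t(e)\ge0$ that is determined by the instance and the history before $t$, then
\begin{equation}\label{eq:rate}
\E\Big[\sum_{e\in N}c_{t_e}(e)\Big]=\int_0^1\frac1q\,\E\Big[\sum_{e\in R_t}c_t(e)\Big]\,\mathrm{d}t .
\end{equation}

\section{Multiple-choice secretary problem}\label{sec:multiple}

Our algorithm uses the predictions for clear decisions and the observed ranks for close ones. It treats the largest error seen so far as if it bounded the errors of the remaining candidates. If this settles whether the current candidate deserves a vacancy, the algorithm acts accordingly. Otherwise, it extrapolates the rank of the candidate from the past. Algorithm~\ref{alg:multiple} gives the details. We assume $n\ge k$, since otherwise everyone is hired. Ties among actual values, and among predicted values, are broken by a fixed order.

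\begin{algorithm}[h]
\caption{Ranking with certified decisions}\label{alg:multiple}
\begin{algorithmic}[1]
\State $\delta\gets1/\sqrt{k}$.
\For{each candidate $e$, arriving at time $t$ when $\kappa$ vacancies are left}
\State Let $\hat\epsilon$ be the largest $\epsilon_i$ among the earlier candidates ($0$ if there is none).
\State Let $s_e$ be the number of earlier candidates that are better than $e$.
\If{$t\notin[\delta,1-\delta]$}
\State Hire $e$ iff it has one of the $\kappa$ largest predictions in $R_t$.\label{ln:follow}
\ElsIf{at least $\kappa$ candidates $i\in R_t\setminus\{e\}$ have $\hat v(i)>(1+\hat\epsilon)v(e)$}
\State Reject $e$.\label{ln:reject}
\ElsIf{fewer than $\kappa$ candidates $i\in R_t\setminus\{e\}$ have $\hat v(i)\ge(1-\hat\epsilon)v(e)$}
\State Hire $e$.\label{ln:hire}
\Else
\State Hire $e$ iff $\frac{1-t}{t}(s_e+1)\le\kappa$.\label{ln:rank}
\EndIf
\EndFor
\end{algorithmic}
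\end{algorithm}

The algorithm rejects when $\kappa=0$ and hires when $\kappa=|R_t|$, so $0\le\kappa\le|R_t|$ always holds. Until the proof of Theorem~\ref{thm:multiple}, we assume $k\ge5$, so that $\delta<1/2$.

For the analysis, number the candidates from best to worst, so that $S^*=\{1,\dots,k\}$ is optimal. The \emph{plan} $P_t$ consists of the candidates hired before time $t$ and the $\kappa$ best candidates of $R_t$. Initially it equals $S^*$. A decision is a \emph{mistake} if it hires a candidate outside the plan or rejects a candidate in the plan. Only mistakes change the plan. A mistake on $e$ exchanges $e$ and the $\kappa$th best candidate of $R_t\setminus\{e\}$, in one direction or the other. Let $X$ be the number of mistakes before time $1-\delta$. For $t\le1-\delta$, we have
\begin{equation}\label{eq:plan}
|P_t\setminus S^*|=|S^*\setminus P_t|\le X,\qquad \big|\kappa-|S^*\cap R_t|\big|\le X,
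\end{equation}
where the second bound holds because $\kappa=|P_t\cap R_t|$.

The proof has three parts. (i) The predictions make each mistake cheap. (ii) The random order makes mistakes rare. (iii) The most valuable candidates are seldom involved in mistakes. Parts (ii) and (iii) hold for arbitrary predictions.

\subsection{The cost of a mistake}

\begin{lemma}\label{lem:cost}
If $\epsilon\le1/2$, a mistake on $e$ decreases the value of the plan by at most $4\epsilon v(e)$.
\end{lemma}

\begin{proof}
Let $w$ be the $\kappa$th largest value in $R_t\setminus\{e\}$. The decrease is $v(e)-w$ for a wrong rejection and $w-v(e)$ for a wrong hire. Note that $\hat\epsilon\le\epsilon$.

Whichever line rejects $e$, at least $\kappa$ candidates of $R_t\setminus\{e\}$ have $\hat v(i)\ge(1-\epsilon)v(e)$. Hence $w\ge\frac{1-\epsilon}{1+\epsilon}v(e)\ge(1-2\epsilon)v(e)$. Whichever line hires $e$, fewer than $\kappa$ of them have $\hat v(i)>(1+\epsilon)v(e)$. Hence $w\le\frac{1+\epsilon}{1-\epsilon}v(e)\le(1+4\epsilon)v(e)$.
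\end{proof}

\subsection{The number of mistakes}

Fix a time $t$. For $e\in R_t$, let $r_e$ be the number of candidates in $R_t$ that are better than $e$. These numbers are distinct, and $e\in P_t$ if and only if $r_e+1\le\kappa$.

Let $O_t=\{i\mid\epsilon_i>\hat\epsilon\}\subseteq R_t$. The event $|O_t|\ge m$ requires that none of the $m$ candidates with the largest errors has arrived, so
\begin{equation}\label{eq:outliers}
\Pr(|O_t|\ge m)\le q^m .
\end{equation}
For any candidate $x$, the same bound holds for $O_t\setminus\{x\}$ conditionally on $t_x$. Outside $O_t$, every candidate counted in the test for line~\ref{ln:reject} is better than $e$, and every candidate of $R_t$ better than $e$ is counted in the test for line~\ref{ln:hire}. Therefore,
\begin{equation}\label{eq:tests}
\text{line~\ref{ln:reject} implies } r_e\ge\kappa-|O_t\setminus\{e\}|,\qquad
\text{line~\ref{ln:hire} implies } r_e<\kappa+|O_t\setminus\{e\}| .
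\end{equation}

\begin{lemma}\label{lem:count}
For every candidate $x$ and every value of $t_x$, we have $\E[X^2\mid t_x]\le Ck$.
\end{lemma}

\begin{proof}
All norms in this proof are conditional on $t_x$. Let $W_t$ be the number of candidates $e\in R_t\setminus\{x\}$ on which the algorithm would make a mistake if $e$ arrived at time $t$. The number $X'$ of mistakes before time $1-\delta$ on candidates other than $x$ has the compensator
\[
\bar X=\int_0^{1-\delta}\frac{W_t}{q}\,\mathrm{d}t .
\]
For a counting process with a continuous compensator, $\|X'-\bar X\|^2=\E[\bar X\mid t_x]$. Hence
\begin{equation}\label{eq:comp}
\|X\|\le1+\|\bar X\|+\|\bar X\|^{1/2}\le2+2\|\bar X\| .
\end{equation}
For $t<\delta$, we have $W_t\le2k$, so this period contributes at most $4\sqrt{k}$ to $\bar X$.

Now fix $t\in[\delta,1-\delta]$. By \eqref{eq:tests}, lines~\ref{ln:reject} and~\ref{ln:hire} contribute at most $2|O_t|$ to $W_t$. To handle line~\ref{ln:rank}, define
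\[
U(j)=\sum_{i\le j}\Big(1-\frac{\one[t_i<t]}{t}\Big),\qquad
\theta=\frac{1}{32\sqrt{tqk}}\le\frac12,\qquad
Y=\max_{0\le j\le n}\big(|U(j)|-\theta qj\big).
\]
For $j\in R_t$, we have $s_j=t(j-U(j))$, and so
\[
r_j+1=qj+tU(j),\qquad \frac qt s_j=qj-qU(j).
\]
If line~\ref{ln:rank} makes a mistake on $j$, then $\kappa$ lies between $r_j+1$ and $\frac qt(s_j+1)$. This gives
\[
|r_j+1-\kappa|\le|U(j)|+\frac1t,\qquad qj\le\kappa+|U(j)| .
\]
The second inequality and $|U(j)|\le Y+\theta qj$ imply $|U(j)|\le2Y+2\theta\kappa$. Since the integers $r_j$ are distinct, the first inequality now yields
\begin{equation}\label{eq:W}
W_t\le4Y+4\theta\kappa+2|O_t|+\frac3t .
\end{equation}

We bound the terms of \eqref{eq:W}. Without conditioning, the increments of $tU(j)$ are independent, have mean $0$ and variance $tq$, and lie in $[-1,1]$. Thus $\exp(\pm\theta tU(j)-\theta^2tqj)$ are supermartingales, and the maximal inequality gives $\Pr(Y\ge y)\le2\mathrm{e}^{-\theta ty}$. Changing $t_x$ changes $Y$ by at most $1/t$, so $\|Y\|\le C/(\theta t)$. By \eqref{eq:outliers}, $|O_t|$ has norm at most $C/t$. By \eqref{eq:plan} and $qk\ge1$, we have $\|\kappa\|\le3qk+\|X\|$. Consequently,
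\[
\frac{\|W_t\|}{q}\le C\sqrt{\frac{k}{tq}}+\frac{\|X\|}{8\sqrt{k}\,t^{1/2}q^{3/2}} .
\]
We have $\int_0^1(tq)^{-1/2}\,\mathrm{d}t=\pi$ and $\int_0^{1-\delta}t^{-1/2}q^{-3/2}\,\mathrm{d}t\le2k^{1/4}$. Minkowski's inequality therefore gives $\|\bar X\|\le C\sqrt{k}+\|X\|/4$. Since $X\le n$ is bounded, substituting this into \eqref{eq:comp} proves $\|X\|\le C\sqrt{k}$.
\end{proof}

\subsection{The most valuable candidates}

A few candidates may carry almost all of the optimal value, so counting mistakes is not enough. We call a candidate \emph{safe} if it arrives during $[\delta,1-\delta)$, belongs to the plan at that time, and is hired.

\begin{lemma}\label{lem:safe}
Every candidate $x\le k/8$ is safe with probability at least $1-C/\sqrt{k}$.
\end{lemma}

\begin{proof}
Condition on $t_x=t\in[\delta,1-\delta)$, and suppose that
\[
X\le\frac{qk}4,\quad |S^*\cap R_t|\ge\frac{3qk}4,\quad r_x+1\le\frac{qk}4,\quad |O_t\setminus\{x\}|\le\frac{qk}4,\quad s_x+1\le\frac{tk}2 .
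\]
The first two inequalities and \eqref{eq:plan} give $\kappa\ge qk/2$. The next two then show that $x\in P_t$ and, by \eqref{eq:tests}, that line~\ref{ln:reject} is not executed. The last one shows that line~\ref{ln:rank} hires $x$ if it is reached. Hence $x$ is safe.

By Lemma~\ref{lem:count}, the first inequality fails with probability at most $C/(q^2k)$. The variable $|S^*\cap R_t|$ dominates a binomial variable with mean $qk$. The variables $r_x$ and $s_x$ are binomial with means at most $qk/8$ and $tk/8$. By Chebyshev's inequality, the second and third inequalities fail with probability at most $C/(qk)$, and the fifth with probability at most $C/(tk)$. By \eqref{eq:outliers}, $|O_t\setminus\{x\}|$ has mean at most $q/t$, so the fourth fails with probability at most $4/(tk)$. In total, $x$ fails to be safe with probability at most
\[
2\delta+\int_\delta^{1-\delta}\Big(\frac{C}{q^2k}+\frac{C}{tk}\Big)\mathrm{d}t=O\Big(\frac1{\sqrt{k}}\Big). \qedhere
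\]
\end{proof}

\subsection{The competitive ratio bound for Algorithm~\ref{alg:multiple}}

\begin{theorem}\label{thm:multiple}
For every instance of the multiple-choice secretary problem with predictions, Algorithm~\ref{alg:multiple} is $\big(1-C\min\{\epsilon,1\}/\sqrt{k}\big)$-competitive.
\end{theorem}

\begin{proof}
In any set of candidates, those with the $\kappa$ largest predictions have at least $1-2\epsilon$ times the value of the $\kappa$ best. If $k\le4$, the algorithm almost surely uses only line~\ref{ln:follow}, and the claim follows. Assume $k\ge5$, and let $P$ and $R$ be the plan and the set of remaining candidates at time $1-\delta$.

First, we bound the loss before time $1-\delta$. Define
\[
B=\sum_{x\le k/8}v(x)\one[x\text{ is not safe}]+X\cdot\frac{8\,\OPT}{k}.
\]
By Lemmas~\ref{lem:count} and~\ref{lem:safe}, $\E B\le C\,\OPT/\sqrt{k}$. Every candidate $x>k/8$ has value at most $8\,\OPT/k$. Safe candidates belong to $P$, so \eqref{eq:plan} gives $\OPT-v(P)\le v(S^*\setminus P)\le B$. The candidates on which the $X$ mistakes are made also have total value at most $B$. Thus Lemma~\ref{lem:cost} gives $\OPT-v(P)\le4\epsilon B$ if $\epsilon\le1/2$. In all cases,
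\[
\OPT-v(P)\le\min\{4\epsilon,1\}\,B .
\]

After time $1-\delta$, the algorithm fills its vacancies with the largest predictions in $R$. This loses at most $\min\{2\epsilon,1\}\,v(P\cap R)$. By \eqref{eq:plan},
\[
\E[v(P\cap R)]\le\E[v(S^*\cap R)]+\E[X]\frac{\OPT}{k}\le\frac{C\,\OPT}{\sqrt{k}} .
\]
Adding the two losses proves the theorem.
\end{proof}

\section{Secretary problem with packing constraints}\label{sec:packing}

With several resources, there is no ranking of the candidates, and one decision can force many changes to the optimal plan. We therefore work with prices. Let $\Lambda=\bbR^d_{\ge0}$. For a decision $x$ and a price vector $\lambda\in\Lambda$, define
\[
u_i(x,\lambda)=v_i(x)-\lambda\cdot a_i(x),\qquad
\phi_i(\lambda)=\max_x u_i(x,\lambda),\qquad
\rho_i(x,\lambda)=\phi_i(\lambda)-u_i(x,\lambda)\ge0 .
\]
The \emph{best response} of $i$ to $\lambda$ is the first option that attains the maximum. For a distribution $\mu$ on $\Lambda$, the \emph{average response} of $i$ to $\mu$ is the decision that gives each option its probability of being the best response.

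We define $\hat u_i$ and $\hat\phi_i$ in the same way from the predictions. On $\Lambda$, we have
\begin{equation}\label{eq:error}
|u_i(x,\cdot)-\hat u_i(x,\cdot)|\le\xi_i\ \text{ for all }x,\qquad |\phi_i-\hat\phi_i|\le\xi_i .
\end{equation}

From now on, $b$ denotes the remaining budget and $R$ the set of remaining candidates. By linear programming duality, the optimum of the remaining problem is
\[
\Phi(R,b)=\inf_{\lambda\in\Lambda}f(\lambda),\qquad\text{where}\quad f(\lambda)=\lambda\cdot b+\sum_{i\in R}\phi_i(\lambda).
\]
It equals $-\infty$ exactly when a budget has been exceeded. When it is finite, put $F=f-\min f$. The \emph{loss} of a decision $x$ on $e\in R$ is
\begin{equation}\label{eq:loss}
\ell_e(x)=\Phi(R,b)-v_e(x)-\Phi\big(R\setminus\{e\},\,b-a_e(x)\big)=\sup_{\lambda\in\Lambda}\big(\rho_e(x,\lambda)-F(\lambda)\big)\ge0 .
\end{equation}
The losses telescope, and their sum is the regret.

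Algorithm~\ref{alg:packing} splits the past into two halves. The first half determines a scale $M$ for the errors. The second half estimates the total effect on $f$ of the errors of size at most $M$. Let $V=d\log_2(J+1)$, and let $C_0$ be an absolute constant to be chosen in Lemma~\ref{lem:moments}.

\begin{algorithm}[h]
\caption{Gibbs pricing}\label{alg:packing}
\begin{algorithmic}[1]
\For{each candidate $e$, arriving at time $t$ with $R=R_t$ and remaining budget $b$}
\State $S_1\gets\{i\mid t_i\le t/2\}$ and $S_2\gets\{i\mid t/2<t_i<t\}$.
\State $M\gets\big(q\sum_{i\in S_1}\xi_i^2\big)^{1/2}$ and $T\gets C_0\sqrt{V}M/t$.
\If{$M=0$}
\State Follow an optimal solution of the predicted problem, chosen from $(R,b)$ alone.
\Else
\State Let $g_e$ be the convex envelope of the function $\tilde f_e$ in \eqref{eq:estimate}.
\State Let $\mu_e$ have density proportional to $\exp(-(g_e+\phi^\circ_e)/T)$ on $\Lambda$.
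\State Take the average response of $e$ to $\mu_e$ under the reference values.
\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

Here the \emph{reference values} of candidate $i$ at time $t$ are its actual values if $\xi_i\le M$ and its predicted values otherwise. A superscript $\circ$ marks quantities defined from the reference values. Put $h_i=\phi_i^\circ-\hat\phi_i$ and
\begin{equation}\label{eq:estimate}
\tilde f_e(\lambda)=\lambda\cdot b+\sum_{i\in R\setminus\{e\}}\hat\phi_i(\lambda)+\frac{2q}{t}\sum_{i\in S_2}h_i(\lambda).
\end{equation}
The algorithm knows $\tilde f_e$ and $\phi_e^\circ$ when $e$ arrives. The convex envelope $g_e$ is the supremum of the affine functions below $\tilde f_e$ on $\Lambda$. It is finite and polyhedral, because $\tilde f_e$ has finitely many affine pieces and is within a bounded distance of a convex function.

If all entries of $b$ are positive, then $\mu_e$ exists, because $g_e+\phi^\circ_e$ is at least $\lambda\cdot b$ minus a constant. If $b_j=0$, we first delete resource $j$ and all options that use it, keeping the numbers $\xi_i$ unchanged. This replaces $\phi_i$, $\hat\phi_i$, and $h_i$ by their limits as $\lambda_j\to\infty$, so every uniform bound on these functions remains valid. If no resource is left, $\Lambda$ is a single point.

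The proof has three parts. (i) For a Gibbs distribution of the correct dual function, the average responses form a nearly optimal solution. (ii) For decisions that approximate such a solution multiplicatively, the losses summed over all of $R$ are small. (iii) The estimate \eqref{eq:estimate} is accurate enough to give this approximation.

\subsection{Prices drawn from a Gibbs distribution}

The next lemma holds for any values of the options. We will apply it to the reference values.

\begin{lemma}\label{lem:gibbs}
Let $G=G_0+\sum_{i\in I}\phi_i$, where $G_0$ is a finite polyhedral convex function on $\Lambda$. Let $T>0$, and let $\mu$ be a distribution with density proportional to $\mathrm{e}^{-G/T}$. If $z_i$ is the average response of $i$ to $\mu$, then
\[
\sum_{i\in I}\rho_i(z_i,\lambda')\le G(\lambda')-\min G+dT\qquad\text{for all }\lambda'\in\Lambda .
\]
\end{lemma}

\begin{proof}
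For $s\in(0,1)$, the map $\lambda\mapsto\lambda_s=\lambda'+s(\lambda-\lambda')$ sends $\Lambda$ into itself. A change of variables gives $\E_\mu\exp((G(\lambda)-G(\lambda_s))/T)\le s^{-d}$. By Jensen's inequality,
\[
\E_\mu[G(\lambda)-G(\lambda_s)]\le dT\ln(1/s).
\]
Divide by $1-s$ and let $s\to1$. Since $G$ is Lipschitz and the log-concave distribution $\mu$ has a finite mean, dominated convergence gives $\E_\mu[\nabla G(\lambda)\cdot(\lambda-\lambda')]\le dT$.

For almost every $\lambda$, the function $u_i(o,\cdot)$ of the best response $o$ is the tangent plane of $\phi_i$ at $\lambda$. Moreover, $G_0$ lies above its tangent planes. Therefore,
\[
G_0(\lambda')+\sum_{i\in I}u_i(z_i,\lambda')\ge\E_\mu\big[G(\lambda)+\nabla G(\lambda)\cdot(\lambda'-\lambda)\big]\ge\min G-dT .
\]
Subtracting both sides from $G(\lambda')$ proves the claim.
\end{proof}

\subsection{The total loss of the remaining candidates}

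Next, we show that an inequality in $d$ variables cannot depend heavily on many candidates.

\begin{lemma}\label{lem:sparse}
For $i\in R$, let $\psi_i$ be a maximum of finitely many affine functions that is nonnegative on $\Lambda$. Let $w$ be affine with $w\le\sum_{i\in R}\psi_i$ on $\Lambda$. Then there are $\alpha_e\in[0,1]$ with $\sum_{e\in R}\alpha_e\le d+2$ such that
\[
(1-\alpha_e)\,w\le\sum_{i\in R\setminus\{e\}}\psi_i\qquad\text{on $\Lambda$, for every }e\in R .
\]
\end{lemma}

\begin{proof}
By the minimax theorem, there is a convex combination $p_i$ of the affine pieces of each $\psi_i$ such that $\sum_ip_i\ge w$ on $\Lambda$. Consider the polytope
\[
\Big\{c\in\bbR^R_{\ge0}\ \Big|\ \sum_ic_ip_i=\sum_ip_i,\ \ \sum_ic_i=|R|\Big\},
\]
where the first equation is between affine functions. There are $d+2$ scalar equations, so every vertex has at most $d+2$ nonzero entries. The all-ones vector is in the polytope, and hence it is the mean of a random vertex $c$. Put $\alpha_e=\Pr(c_e>0)$. Then $\sum_e\alpha_e\le d+2$.

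Fix $e$ and let $c'=\E[c\,\one[c_e=0]]$. We have $c'\in[0,1]^R$ and $c'_e=0$, so
\[
\sum_{i\ne e}\psi_i\ge\sum_ic'_i\psi_i\ge\sum_ic'_ip_i=(1-\alpha_e)\sum_ip_i\ge(1-\alpha_e)\,w. \qedhere
\]
\end{proof}

The following lemma is the central step. The decisions in it need not be feasible together, and the bound does not depend on $|R|$.

\begin{lemma}\label{lem:total}
Suppose that $\Phi(R,b)$ is finite. Let $K\ge1$ and $D\ge0$, and let $(y_i)_{i\in R}$ be decisions such that, on $\Lambda$,
\[
\sum_{i\in R}\rho_i(y_i,\cdot)\le K(F+D)\qquad\text{and}\qquad\rho_e(y_e,\cdot)\le F+D\ \text{ for every }e\in R .
\]
Then $\sum_{e\in R}\ell_e(y_e)\le4(d+2)KD$.
\end{lemma}

\begin{proof}
We may assume $K>1$, since the case $K=1$ follows by taking a limit. Write $\rho_i=\rho_i(y_i,\cdot)$ and $\rho_{-e}=\sum_{i\ne e}\rho_i$. The function $w=\sum_i\rho_i-F$ is affine, because the functions $\phi_i$ cancel. By \eqref{eq:loss}, $\ell_e(y_e)=\sup(w-\rho_{-e})$. From $F\ge0$ and the first assumption,
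\[
w\le\sum_i\rho_i,\qquad w-D\le\Big(1-\frac1K\Big)\sum_i\rho_i .
\]
Apply Lemma~\ref{lem:sparse} to both inequalities. We obtain numbers $(\alpha_e)$ and $(\beta_e)$, each with sum at most $d+2$, such that
\begin{equation}\label{eq:two}
(1-\alpha_e)w\le\rho_{-e},\qquad(1-\beta_e)(w-D)\le\Big(1-\frac1K\Big)\rho_{-e} .
\end{equation}

First, consider $e$ with $\beta_e\le\frac1{2K}$. At a point where $w\ge2KD$, we have
\[
(1-\beta_e)(w-D)\ge\Big(1-\frac1{2K}\Big)^2w\ge\Big(1-\frac1K\Big)w,
\]
so the second inequality of \eqref{eq:two} gives $w-\rho_{-e}\le0$. At any other point, the first inequality gives $w-\rho_{-e}\le\alpha_ew\le2KD\alpha_e$. Thus the losses of these candidates sum to at most $2(d+2)KD$.

At most $2(d+2)K$ candidates have $\beta_e>\frac1{2K}$. By the second assumption, each of them has loss at most $D$.
\end{proof}

We now apply the lemma to the algorithm. At time $t$, define
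\[
H=\sup_{\lambda\in\Lambda}\Big|\frac{2q}{t}\sum_{i\in S_2}h_i(\lambda)-\sum_{i\in R}h_i(\lambda)\Big|,\qquad
Z=\sum_{i\in R:\,\xi_i>M}\xi_i,\qquad
K=\exp\Big(\frac{2(H+M)}{T}\Big).
\]
The supremum is taken before deleting any resource, and we set $K=1$ if $M=0$. These quantities depend on the arrival times but not on earlier decisions.

\begin{lemma}\label{lem:step}
Suppose that $\Phi(R,b)$ is finite at time $t$. For $e\in R$, let $y_e$ be the decision that Algorithm~\ref{alg:packing} would make if $e$ arrived at time $t$. Then
\[
\sum_{e\in R}\ell_e(y_e)\le4(d+2)K^2\big((d+1)T+4Z\big).
\]
\end{lemma}

\begin{proof}
Put $\eta=H+M$. We first prove that
\begin{equation}\label{eq:reference}
\sum_{i\in R}\rho^\circ_i(y_i,\cdot)\le K(F^\circ+dT),\qquad\rho^\circ_e(y_e,\cdot)\le F^\circ+2\eta+dT .
\end{equation}
If $M=0$, the reference values are the predictions and $(y_i)$ is optimal for them. Hence $\lambda\cdot b+\sum_iu_i^\circ(y_i,\lambda)\ge\min f^\circ$ on $\Lambda$. This says that $\sum_i\rho_i^\circ(y_i,\cdot)\le F^\circ$, which implies \eqref{eq:reference}.

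Let $M>0$. Since $|h_e|\le M$, the function $\tilde f_e$ is within $\eta$ of $f^\circ-\phi_e^\circ$. The latter function is convex, so
\[
f^\circ-\phi^\circ_e-\eta\le g_e\le\tilde f_e\le f^\circ-\phi_e^\circ+\eta .
\]
Thus $g_e+\phi_e^\circ$ is within $\eta$ of $f^\circ$. Lemma~\ref{lem:gibbs} with $G_0=g_e$ and $I=\{e\}$ gives the second inequality of \eqref{eq:reference}.

Let $\mu$ have density proportional to $\mathrm{e}^{-f^\circ/T}$, and let $z_i$ be the average response of $i$ to $\mu$ under the reference values. The density of $\mu_i$ is at most $\mathrm{e}^{2\eta/T}=K$ times that of $\mu$. For fixed $\lambda'$, the numbers $\rho_i^\circ(y_i,\lambda')$ and $\rho_i^\circ(z_i,\lambda')$ are the means of the same nonnegative function under $\mu_i$ and $\mu$. This function maps $\lambda$ to $\rho^\circ_i(o,\lambda')$, where $o$ is the best response to $\lambda$. Therefore $\rho_i^\circ(y_i,\cdot)\le K\rho_i^\circ(z_i,\cdot)$. Lemma~\ref{lem:gibbs} with $G=f^\circ$ and $I=R$ now gives the first inequality of \eqref{eq:reference}.

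Finally, we return to the actual values. By \eqref{eq:error},
\[
F^\circ\le F+2Z,\qquad \rho_i(y_i,\cdot)\le\rho_i^\circ(y_i,\cdot)+2\xi_i\one[\xi_i>M].
\]
Hence the assumptions of Lemma~\ref{lem:total} hold with $D=dT+2\eta+4Z$. Since $2\eta=T\ln K\le TK$, the claim follows.
\end{proof}

\subsection{The estimation error}

It remains to bound $K$, $T$, and $Z$. We use the following standard consequence of chaining~\citep[Theorem~2.6.7 and Corollary~2.2.8]{VW96}. Let $\mathcal H$ be a class of real functions on a finite set $I$ with pseudo-dimension at most $p$, where $p\ge1$. Suppose that $|h(i)|\le\xi_i$ for all $h\in\mathcal H$ and $i\in I$. Then, for independent uniform signs $\omega_i$,
\begin{equation}\label{eq:chaining}
\E\sup_{h\in\mathcal H}\Big|\sum_{i\in I}\omega_ih(i)\Big|\le C\Big(p\sum_{i\in I}\xi_i^2\Big)^{1/2}.
\end{equation}

\begin{lemma}\label{lem:signs}
There is an absolute constant $C_1$ such that, for all $I\subseteq N$ and $\beta>0$,
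\[
\E\exp\Big(\beta\sup_{\lambda\in\Lambda}\Big|\sum_{i\in I}\omega_i\big(\phi_i(\lambda)-\hat\phi_i(\lambda)\big)\Big|\Big)\le\exp\Big(1+C_1\beta^2V\sum_{i\in I}\xi_i^2\Big).
\]
\end{lemma}

\begin{proof}
Consider the functions $i\mapsto\phi_i(\lambda)-\hat\phi_i(\lambda)$, indexed by $\lambda$. Whether the value at $i$ exceeds a threshold $\tau_i$ is determined by the $(J+1)^2$ affine inequalities $u_i(o,\lambda)-\hat u_i(o',\lambda)>\tau_i$. A family of $s\ge d$ affine inequalities in $\bbR^d$ has at most $(\mathrm{e}s/d)^d$ truth patterns. If $m\ge d$ candidates are shattered, we therefore have $2^m\le(\mathrm{e}m(J+1)^2/d)^d$, and so $m\le CV$.

Put $A=\sum_{i\in I}\xi_i^2$. By \eqref{eq:chaining}, the supremum has mean at most $C\sqrt{VA}$. Changing $\omega_i$ changes it by at most $2\xi_i$. By the bounded differences inequality, the left-hand side is at most $\exp(C\beta\sqrt{VA}+\beta^2A/2)$. The claim follows from $V\ge1$ and $y\le1+y^2$.
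\end{proof}

The scale $M$ is estimated from a sample and may be far too small. The next proof shows that this is unlikely enough to offset the exponential in the definition of $K$.

\begin{lemma}\label{lem:moments}
If $C_0$ is a sufficiently large absolute constant, then for every $t\in(0,1)$,
\[
\E K^4\le C,\qquad\|T\|\le C\sigma\sqrt{Vq/t},\qquad\|Z\|\le C\sigma\sqrt{q/t}.
\]
\end{lemma}

\begin{proof}
The bound on $T$ follows from $\E M^2=qt\sigma^2/2$.

For $m>0$, let $\Gamma(m)=\sum_{i\in N}\min\{1,\xi_i^2/m^2\}$, and let $\Gamma(0)$ be the number of nonzero errors. The function $\Gamma$ is continuous and nonincreasing, and it tends to $0$. Put $Q=tq\,\Gamma(M)$. We claim that
\begin{equation}\label{eq:tail}
\Pr(Q\ge y)\le\mathrm{e}^{-y/16}\qquad\text{for }y\ge4 .
\end{equation}
There is nothing to prove if $tq\,\Gamma(0)<y$. Otherwise, let $m>0$ be the largest number with $tq\,\Gamma(m)=y$. If $Q\ge y$, then $M\le m$, and hence
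\[
\sum_{i\in S_1}\min\{1,\xi_i^2/m^2\}\le\frac{M^2}{qm^2}\le\frac1q .
\]
The left-hand side is a sum of independent variables in $[0,1]$ with mean $t\,\Gamma(m)/2=y/(2q)\ge2/q$. By the Chernoff bound, the event has probability at most $\exp(-y/(16q))$. This proves \eqref{eq:tail}.

Now condition on $S_1$. This fixes $M$, $Q$, and all functions $h_i$. For $i\notin S_1$, the indicators $\chi_i=\one[i\in S_2]$ are independent with mean $\nu=t/(2-t)$. We have $t/2\le\nu\le t$ and $1-\nu\le2q$.

At most $\Gamma(M)$ errors exceed $M$, so their sum is at most $\sigma\sqrt{\Gamma(M)}$. Therefore,
\[
\E[Z^2\mid S_1]\le4q^2\sigma^2\Gamma(M)+2q\sigma^2\le(4Q+2)\,\sigma^2q/t .
\]
Together with \eqref{eq:tail}, this proves the bound on $Z$.

For the bound on $K$, we may assume $M>0$. Since $\frac{2q}{t}\chi_i-(1-\chi_i)=(\chi_i-\nu)/\nu$, we have
\[
H\le\frac2t\,H',\qquad\text{where}\quad H'=\sup_{\lambda\in\Lambda}\Big|\sum_{i\notin S_1}(\chi_i-\nu)h_i(\lambda)\Big| .
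\]
If $C_0\ge8$, it follows that $K^4\le\exp(1+\beta H')$ with $\beta=16/(C_0\sqrt{V}M)$. Choose $C_0\ge8$ so large that $\gamma=256C_1/C_0^2$ is at most $1/256$. Note that $C_1\beta^2V=\gamma/M^2$.

By Jensen's inequality, $\E[\mathrm{e}^{\beta H'}\mid S_1]$ does not decrease if we replace each $\chi_i-\nu$ by $\chi_i-\chi_i'$, where $\chi_i'$ is an independent copy. The difference $\chi_i-\chi'_i$ is distributed as $\omega_i\zeta_i$, where $\omega_i$ is a uniform sign and $\zeta_i$ is an independent Bernoulli variable with mean $2\nu(1-\nu)\le4tq$. Recall that $h_i=\phi_i-\hat\phi_i$ if $\xi_i\le M$, and $h_i=0$ otherwise. Applying Lemma~\ref{lem:signs} conditionally on $(\zeta_i)$, we obtain
\[
\E[K^4\mid S_1]\le\mathrm{e}^2\prod_{i\notin S_1:\,\xi_i\le M}\E_{\zeta_i}\exp\Big(\frac{\gamma\zeta_i\xi_i^2}{M^2}\Big)
\le\mathrm{e}^2\exp\big(8\gamma\,tq\,\Gamma(M)\big)\le\mathrm{e}^{2+Q/32},
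\]
where we used $\mathrm{e}^y\le1+2y$ for $y\in[0,1]$. By \eqref{eq:tail}, the right-hand side has bounded expectation.
\end{proof}

\subsection{The regret bound for Algorithm~\ref{alg:packing}}

\begin{theorem}\label{thm:packing}
For every instance of the packing problem, Algorithm~\ref{alg:packing} never exceeds a budget, and its expected regret is at most
\[
C\,d^{5/2}\sqrt{\log_2(J+1)}\;\sigma .
\]
If the budgets are integers and every nonzero size is a standard basis vector, the same bound is attained with integral decisions.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:step} and induction on the arrivals, every loss is finite. Hence $\Phi$ stays finite, and no budget is exceeded. By Lemmas~\ref{lem:step} and~\ref{lem:moments} and the Cauchy--Schwarz inequality,
\[
\E\Big[\sum_{e\in R_t}\ell_e(y_e)\Big]\le4(d+2)\,(\E K^4)^{1/2}\big((d+1)\|T\|+4\|Z\|\big)\le Cd^2\sqrt{V}\,\sigma\sqrt{q/t}.
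\]
By \eqref{eq:rate}, the expected regret is at most $Cd^2\sqrt{V}\sigma\int_0^1(tq)^{-1/2}\,\mathrm{d}t=\pi Cd^2\sqrt{V}\sigma$.

For the second claim, draw one option from the distribution $y_e$ and take it entirely. The remaining budgets stay integral, so the remaining feasible region is a bipartite $b$-matching polytope, which is integral. Complete $y_e$ optimally to a solution of the remaining problem, and write this solution as the mean of a random integral solution. In that random solution, $e$ uses option $o$ with probability $y_{eo}$, and the other candidates then earn at most $\Phi(R\setminus\{e\},b-a_{eo})$. Hence $\sum_{o:\,y_{eo}>0}y_{eo}\,\ell_e(o)\le\ell_e(y_e)$. The drawn option is therefore feasible, and the expected loss does not increase. Since $K$, $T$, and $Z$ do not depend on earlier decisions, the calculation above still applies.
\end{proof}

In particular, the algorithm is optimal when the predictions are exact. If all values lie in $[0,1]$, we may clip the predictions to $[0,1]$, so that $\sigma\le\sqrt{n}$. For fixed $d$ and $J$, the regret is then $O(\sqrt{n})$ however bad the predictions are. This is the optimal order without predictions.

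\subsection{Comparison with \citet{ALMV24}}\label{sec:comparison}

\citet{ALMV24} consider $n$ requests with bounded values and sizes, and budgets proportional to $n$. Their prediction is a price vector at an unknown distance $O(n^{-a})$ from an ideal one. For i.i.d.\ requests, they obtain regret $\tilde O(\max\{n^{1/2-a},1\})$. They need only $d$ predicted numbers, and they also give a guarantee for adversarial arrivals, which we do not.

A small error in the values does not imply a small error in the prices. For example, let $k+1$ candidates compete for $k$ vacancies, each with predicted value $1$. If two of them have actual value $0$, the optimal dual price moves from $1$ to $0$. A bound in terms of the price error then gives no gain, while Theorem~\ref{thm:packing} gives regret $O(1)$. In addition, our bound has no logarithm of $n$, does not depend on the scale of the values or budgets, and tends to zero with the error.

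\section{Different definition of the prediction error}\label{sec:sizes}

Here we suppose that the sizes are also revealed on arrival, and that only predictions $\hat a_{io}\in\bbR^d_{\ge0}$ are given in advance. We assume that the algorithm knows numbers $L_1,\dots,L_d>0$ such that
\begin{equation}\label{eq:density}
v_{io}\le L_j\,a_{ioj}\qquad\text{whenever }a_{ioj}>0 .
\end{equation}
For instance, if values lie in $[0,1]$ and sizes are integral, we can take $L_j=1$.

\begin{theorem}\label{thm:sizes}
Under \eqref{eq:density}, there is an algorithm that never exceeds a budget and has expected regret at most $Cd^{5/2}\sqrt{\log_2(J+1)}\,(\sum_i\xi_i^2)^{1/2}$, where now
\[
\xi_i=\max_o\Big(|v_{io}-\hat v_{io}|+\sum_{j=1}^dL_j|a_{ioj}-\hat a_{ioj}|\Big).
\]
\end{theorem}

\begin{proof}
Consider the relaxed problem in which resource $j$ may be overused at a penalty of $L_j$ per unit. Its optimum is at least $\OPT$. Let $\Lambda=\prod_j[0,L_j]$. The relaxed objective of decisions $(x_i)$ is $\min_{\lambda\in\Lambda}(\lambda\cdot b+\sum_iu_i(x_i,\lambda))$. By the minimax theorem, the optimum of the remaining relaxed problem is $\Phi(R,b)=\min_\Lambda f$ for every $b\in\bbR^d$, and the losses \eqref{eq:loss} sum to the relaxed regret.

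Run Algorithm~\ref{alg:packing} on the relaxed problem with this $\Lambda$. Candidate $i$ has its actual values and sizes as reference if $\xi_i\le M$, and its predicted values and sizes otherwise. Since $\Lambda$ is compact, the Gibbs distributions exist for every $b$, and no resource is deleted. The new definition of $\xi_i$ ensures \eqref{eq:error}. Beyond these facts, Lemmas~\ref{lem:gibbs}--\ref{lem:moments} use only that $\Lambda$ is a full-dimensional polyhedron. Hence the relaxed regret satisfies the stated bound.

To respect the budgets, we only simulate this run. On each arrival, we go through the options in order and take as much of the simulated weight $y_{eo}$ as still fits. If a weight $z>0$ is dropped, some resource $j$ with $a_{eoj}>0$ is exhausted, and we charge $za_{eoj}$ to it. By \eqref{eq:density}, the value dropped is at most $L_j$ times this charge. The simulated run overuses resource $j$ by at least the total charge to $j$. Thus the value obtained is at least the relaxed objective of the simulated run.
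\end{proof}

\section{Hardness results}\label{sec:hardness}

We show that neither guarantee can be improved in its dependence on the error, even if the algorithm knows a bound on the error and may decide fractionally.

For $k\ge1$ and $\eta>0$, consider the following random instance $I_{k,\eta}$ with capacity $k$. There are $2k$ candidates, all with predicted value $1$. Their actual values are independent. A candidate is \emph{medium}, with value $1+\eta/2$, with probability $1/(2\sqrt{k})$. Otherwise, it is equally likely to be \emph{low}, with value $1$, or \emph{high}, with value $1+\eta$.

\begin{lemma}\label{lem:hard}
There is an absolute constant $c>0$ such that every online algorithm has expected regret at least $c\eta\sqrt{k}$ on $I_{k,\eta}$.
\end{lemma}

\begin{proof}
The values are i.i.d.\ in the order of arrival. Let $H_1$ and $M_1$ be the numbers of high and medium candidates among the first $k$ arrivals, and define $H_2$ and $M_2$ for the last $k$. Let $z\in[0,M_1]$ be the amount of medium candidates hired among the first $k$. If $H_1+H_2\ge k$, the regret is at least $\eta z/2$. If $H_1+M_1+H_2+M_2\le k$, it is at least $\eta(M_1-z)/2$.

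Let $k$ be large. By Chebyshev's inequality, the event that $|H_1-k/2|\le\sqrt{k}$ and $\sqrt{k}/4\le M_1\le\sqrt{k}$ has probability at least $1/2$. On this event, the first case occurs if $H_2\ge k/2+\sqrt{k}$, and the second occurs if $H_2+M_2\le k/2-2\sqrt{k}$. Each of these conditions is independent of the first half of the run. By the central limit theorem, each holds with probability at least an absolute constant $c'>0$. Hence the expected regret is at least $c'\eta\sqrt{k}/16$.

For each of the finitely many smaller $k$, use the event $M_1=1$, $H_1=0$ instead. The two cases then occur when the second half is entirely high and entirely low, respectively. The expected regret is at least a positive multiple of $\eta$, and we decrease $c$ accordingly.
\end{proof}

\begin{theorem}\label{thm:hard}
There is an absolute constant $c>0$ such that the following hold for all randomized online algorithms.
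\begin{enumerate}
\item[(i)] For all $k\ge1$ and $\eta\in(0,1]$, there is a multiple-choice instance with $\epsilon\le\eta$ on which the competitive ratio is at most $1-c\eta/\sqrt{k}$.
\item[(ii)] For all $d,k\ge1$ and $s>0$, there is a packing instance with $J=1$, $n=2dk$, all budgets equal to $k$, and $\sigma\le s$, on which the expected regret is at least $c\sqrt{d}\,s$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $\eta\le1$, every realization of $I_{k,\eta}$ has $\epsilon\le\eta$ and $\OPT\le2k$. Thus Lemma~\ref{lem:hard} gives (i).

For (ii), take $d$ independent copies of $I_{k,\eta}$ with $\eta=s/\sqrt{2dk}$, each using its own resource. Every realization has $\sigma\le s$. On each copy, the algorithm acts as a randomized online algorithm, since the other copies can be simulated. The expected regret is therefore at least $cd\eta\sqrt{k}=cs\sqrt{d/2}$, and some realization attains this value.
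\end{proof}

The random order is necessary for both of our guarantees. An adversary can present $k$ medium candidates, followed either by $k$ high ones or by $k$ low ones. Every algorithm has expected regret at least $\eta k/4$ on one of these sequences, which is of the order of the sum of the errors.

\section{Concluding remarks}

We showed that predictions and random order reinforce each other. For the multiple-choice secretary problem, the optimal loss is the product of the losses obtained from the two separately. For any fixed number of packing constraints, the optimal regret is of the order of the Euclidean norm of the errors.

Several questions remain open. The dependence on $d$ lies between $\sqrt{d}$ and $d^{5/2}$, and we have not determined it. Algorithm~\ref{alg:packing} uses convex envelopes and integrals in dimension $d$, and we do not claim that it runs in polynomial time. Finally, Theorem~\ref{thm:packing} is an additive bound. It would be interesting to know whether the multiplicative guarantee of Theorem~\ref{thm:multiple} extends to a fixed number of knapsack constraints with large capacities.

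\begin{thebibliography}{99}

\bibitem[Agrawal et~al.(2014)]{AWY14}
S.~Agrawal, Z.~Wang, and Y.~Ye. A dynamic near-optimal algorithm for online linear programming. \emph{Operations Research}, 62(4), 2014.

\bibitem[An et~al.(2024)]{ALMV24}
L.~An, A.~A. Li, B.~Moseley, and G.~Visotsky. Best of many in both worlds: Online resource allocation with predictions under unknown arrival model. arXiv:2402.13530, 2024.

\bibitem[Angelopoulos et~al.(2023)]{ABFJZ23}
A.~N. Angelopoulos, S.~Bates, C.~Fannjiang, M.~I. Jordan, and T.~Zrnic. Prediction-powered inference. \emph{Science}, 382, 2023.

\bibitem[Antoniadis et~al.(2020)]{AGKK20}
A.~Antoniadis, T.~Gouleakis, P.~Kleer, and P.~Kolev. Secretary and online matching problems with machine learned advice. In \emph{NeurIPS}, 2020.

\bibitem[Arlotto and Gurvich(2019)]{AG19}
A.~Arlotto and I.~Gurvich. Uniformly bounded regret in the multisecretary problem. \emph{Stochastic Systems}, 9(3), 2019.

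\bibitem[Balkanski et~al.(2024)]{BMM24}
E.~Balkanski, W.~Ma, and A.~Maggiori. Fair secretaries with unfair predictions. In \emph{NeurIPS}, 2024.

\bibitem[Balseiro et~al.(2023)]{BLM23}
S.~Balseiro, H.~Lu, and V.~Mirrokni. The best of many worlds: Dual mirror descent for online allocation problems. \emph{Operations Research}, 71(1), 2023.

\bibitem[Beyhaghi et~al.(2026)]{BHM26}
H.~Beyhaghi, T.~Z. He, and C.~Musco. Constrained online selection with predictions: Matroid secretary, knapsack, and matching. arXiv:2611.29952, 2026.

\bibitem[Chen and Tang(2026)]{CT26}
Z.~Chen and Z.~G. Tang. Secretary with predictions: Optimal robustness under perfect consistency. arXiv:2612.14669, 2026.

\bibitem[Choo and Ling(2024)]{CL24}
D.~Choo and C.~K. Ling. A short note about the learning-augmented secretary problem. arXiv:2410.06583, 2024.

\bibitem[Fujii and Yoshida(2023)]{FY}
K.~Fujii and Y.~Yoshida. The secretary problem with predictions. arXiv:2306.08340, 2023.

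\bibitem[Kalai and Vempala(2006)]{KV06}
A.~T. Kalai and S.~Vempala. Simulated annealing for convex optimization. \emph{Mathematics of Operations Research}, 31(2), 2006.

\bibitem[Karisani et~al.(2026)]{KDBHM26}
H.~Karisani, M.~Daneshvaramoli, H.~Beyhaghi, M.~Hajiesmaili, and C.~Musco. The secretary problem with predictions and a chosen order. In \emph{ITCS}, 2026.

\bibitem[Kesselheim et~al.(2014)]{KRTV14}
T.~Kesselheim, K.~Radke, A.~T\"onnis, and B.~V\"ocking. Primal beats dual on online packing LPs in the random-order model. In \emph{STOC}, 2014.

\bibitem[Kleinberg(2005)]{Kle05}
R.~Kleinberg. A multiple-choice secretary algorithm with applications to online auctions. In \emph{SODA}, 2005.

\bibitem[van~der Vaart and Wellner(1996)]{VW96}
A.~W. van~der Vaart and J.~A. Wellner. \emph{Weak Convergence and Empirical Processes}. Springer, 1996.

\bibitem[Vera and Banerjee(2021)]{VB21}
A.~Vera and S.~Banerjee. The Bayesian prophet: A low-regret framework for online decision making. \emph{Management Science}, 67(3), 2021.

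\bibitem[Yuan et~al.(2026)]{YCGT26}
J.~Yuan, Q.~Cai, X.~Gao, and S.~Tang. Multiple-choice secretary problem with predictions. arXiv:2611.14651, 2026.

\end{thebibliography}

\end{document}
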